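# Correlated Noise and Adaptive Actions in Private Authentication with Controllable Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secret-key generation and embedding from a hidden identifier are considered when cost-constrained actions control the decoder measurements. Günlü, Kittichokechai, Schaefer, and Caire found the key-storage-leakage-cost regions for independent measurement noises and for actions fixed by the helper data. Both assumptions are relaxed here. For correlated noise, single-letter regions with strong secrecy are established whenever each action satisfies one of two less-noisy conditions. This class contains the original model and every channel without eavesdropper side information, and an example shows that the formula can fail outside it. Their open question on adaptive actions is also answered. In the original model, adaptation gives no gain if the actions do not affect the eavesdropper's channel, but otherwise it can strictly increase the key rate. The optimal adaptive key rate is found for degraded additive noise, and the complete adaptive regions are found for all channels without eavesdropper side information.

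## I. Introduction

We consider authentication with a secret key that is tied to a biometric identifier or a physical unclonable function (PUF). An encoder measures the identifier and stores public helper data. A decoder measures it again and uses the helper data to recover the key. This is one-way key agreement [2], [3] with an additional limit on what is revealed about the identifier [4], [5].

Günlü, Kittichokechai, Schaefer, and Caire [1] let the decoder control its measurement through cost-constrained actions, in the sense of [6]. They characterized the trade-off among key rate, storage rate, privacy leakage, and cost. Their theorems assume that the enrollment and authentication noises are independent, and that all actions are fixed before the first decoder measurement. We study the problem without these assumptions.

### A. Motivation

Repeated measurements of one device can have correlated noise. For a model with no actions and no eavesdropper side information, [7] gives an inner bound and proves it tight for physically degraded and less-noisy channels. The full model is treated in [8], which gives an inner bound with strong secrecy and, under two conditional less-noisy assumptions, an outer bound with a different leakage term. A similar gap in remote source coding is closed in [9] under either of two Markov conditions. Less-noisy authentication channels with independent noises are studied in [10]. With correlated noise, a converse must compare three observations at once: the decoder's, the eavesdropper's, and the eavesdropper's together with the source.

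A decoder that measures sequentially can also choose each action after seeing the earlier outputs. Whether this enlarges the regions is left open in [1, Sec. V]. Adaptation does not improve the point-to-point rate-distortion-cost function [11], although it can help when a second decoder observes the actions [12].

### B. Summary of Contributions and Organization

- We determine the generated- and chosen-secret regions for a class of correlated-noise channels that we call *ordered*. The four theorems of [1] are special cases. The result gives a matching converse on a larger class than the one for which [8] has an outer bound, and it shows that the inner bound of [7] is tight for every channel.
- We exhibit an unordered channel for which a two-letter scheme beats the single-letter formula.
- We prove that adaptation leaves the regions of [1] unchanged if the eavesdropper's channel does not depend on the action. Without eavesdropper side information, we find the adaptive regions for every channel. They can be strictly larger than the nonadaptive ones.
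- We find the optimal adaptive key rate for degraded additive noise. It strictly exceeds the nonadaptive optimum for the PUF channels of [1].

Section II defines the models, Section III states the regions, and Section IV gives examples. The proofs of the theorems are in the Appendix.

### C. Notation

All alphabets are finite. We write $X_i^j=(X_i,\ldots,X_j)$, $X^j=X_1^j$, and $[x]^+=\max\{x,0\}$. The notation $X-Y-Z$ indicates a Markov chain, and $H_b$ is the binary entropy function. Logarithms are to base 2, except in Section IV-A. Rounding of set sizes such as $2^{nR}$ is ignored.

## II. Problem Formulations

The pairs $(X_i,\widetilde X_i)$ are i.i.d. according to $P_{X\widetilde X}$, and $P_{\widetilde X}$ has full support. Here $X^n$ is the hidden source and $\widetilde X^n$ is the encoder measurement. Under the action $A_i$, which costs $\Gamma(A_i)\ge0$, a memoryless channel $P_{YZ|X\widetilde XA}$ gives $Y_i$ to the decoder and $Z_i$ to the eavesdropper (EVE). Throughout, we write
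$$G=(X,Z).$$
The model of [1] is the case $P_{YZ|X\widetilde XA}=P_{YZ|XA}$. A visible source is the case $\widetilde X=X$.

### A. Generated- and Chosen-secret Models

**Definition 1.** A code consists of

- a possibly randomized encoder. In the *generated-secret* model it maps $\widetilde X^n$ to helper data $W\in\mathcal W$ and a key $K\in\mathcal K$. In the *chosen-secret* model it maps $(\widetilde X^n,K)$ to $W$, where $K$ is uniform and independent of $(X^n,\widetilde X^n)$;
- an action encoder, which is *nonadaptive* if $A_i=f_i(W)$ and *adaptive* if $A_i=f_i(W,Y^{i-1})$;
- a decoder $\hat K=g(W,Y^n)$.

**Definition 2.** A tuple $(R_k,R_w,\Delta,C)\in\mathbb R_+^4$ is *achievable* if for every $\delta>0$ some code satisfies
$$
\begin{aligned}
\Pr[\hat K\ne K]&\le\delta &&\text{(reliability)}\\
\log|\mathcal K|-H(K|W,Z^n)&\le\delta &&\text{(secrecy and uniformity)}\\
\tfrac1n\log|\mathcal K|&\ge R_k-\delta &&\text{(key rate)}\\
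\tfrac1n\log|\mathcal W|&\le R_w+\delta &&\text{(storage)}\\
\tfrac1nI(X^n;W,Z^n)&\le\Delta+\delta &&\text{(privacy)}\\
\tfrac1n\textstyle\sum_i\mathbb E[\Gamma(A_i)]&\le C+\delta &&\text{(cost)}.
\end{aligned}
$$
The closures of the achievable sets are $\mathcal R_{gs}$ and $\mathcal R_{cs}$ for nonadaptive actions, and $\mathcal R^{ad}_{gs}$ and $\mathcal R^{ad}_{cs}$ for adaptive actions.

**Remark 1.** All our codes have deterministic encoders. All our converses hold with $n\delta$ on the right side of the secrecy constraint. The results therefore also apply to the weak-secrecy definitions of [1].

### B. Channel Classes

For a fixed action, view $G$, $Y$, and $Z$ as outputs of channels with input $\widetilde X$. An output $O$ is *less noisy* than $O'$ if $I(L;O)\ge I(L;O')$ for every $P_{L\widetilde X}$ with $L-\widetilde X-(O,O')$.

**Definition 3.** An action is of *type I* if $G$ is less noisy than $Y$ under that action. It is of *type II* if $Y$ is less noisy than $Z$. The channel is *ordered* if every action has at least one of these types. Different actions may have different types.

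**Definition 4.** EVE is *passive* if $P_{Z|X\widetilde XA}$ does not depend on the action.

## III. Key-storage-leakage-cost Regions

For a distribution $P_{X\widetilde X}P_{AUV|\widetilde X}P_{YZ|X\widetilde XA}$, define
$$
\begin{aligned}
r_k&=I(V;Y|A,U)-I(V;Z|A,U),\\
r_w&=I(\widetilde X;A)+I(U,V;\widetilde X|A,Y),\\
\ell&=I(X;A,U,Z),\\
d&=I(V;X,Z|A,U)-I(V;Y|A,U).
\end{aligned}
$$

**Theorem 1** (*Correlated Noise, Generated-secret*). *For an ordered channel, $\mathcal R_{gs}$ is the set of tuples in $\mathbb R_+^4$ such that*
$$R_k\le r_k,\qquad R_w\ge r_w,\qquad \Delta\ge\ell+[d]^+,\qquad C\ge\mathbb E[\Gamma(A)]\tag{1}$$
*for some $P_{AUV|\widetilde X}$ with $|\mathcal U|\le|\widetilde{\mathcal X}|+4$ and $|\mathcal V|\le|\widetilde{\mathcal X}|+3$. For an arbitrary channel, this set is an inner bound, and replacing $[d]^+$ by $d$ gives an outer bound.*

*Proof.* Achievability uses layered quantization followed by hashing. The converse produces two nested candidates for $V$ and shows that one of them satisfies all the bounds simultaneously. For ordered channels, sorting the positions by action type supplies the remaining bound $\Delta\ge\ell$. See Appendices A and B. ∎

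**Theorem 2** (*Correlated Noise, Chosen-secret*). *Theorem 1 holds for $\mathcal R_{cs}$ with the storage bound replaced by $R_w\ge r_w+R_k$.*

*Proof.* A generated key is used as a one-time pad. See Appendices C and D. ∎

**Theorem 3** (*Adaptive Actions, Passive EVE*).

*(a) If EVE is passive and all actions are of type I, then $\mathcal R^{ad}_{gs}=\mathcal R_{gs}$ and $\mathcal R^{ad}_{cs}=\mathcal R_{cs}$.*

*(b) If $Z$ is constant, then for every channel $\mathcal R^{ad}_{gs}$ is the set of tuples in $\mathbb R_+^4$ such that*
$$
\begin{aligned}
R_k&\le I(V;Y|A),\\
R_w&\ge I(\widetilde X;A)+I(V;\widetilde X|A,Y),\\
\Delta&\ge[I(X;A,V)-I(V;Y|A)]^+
\end{aligned}\tag{2}
$$
*for some $P_{AV|\widetilde X}$ with $\mathbb E[\Gamma(A)]\le C$ and $|\mathcal V|\le|\widetilde{\mathcal X}|+3$. Adding $R_k$ to the storage bound gives $\mathcal R^{ad}_{cs}$.*

*Proof.* The general outer bound of Theorem 1 remains valid. For (b), the actions of each stage are hashed together with the quantized source of the previous stage. See Appendices E and F. ∎

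For the last theorem, let $\widetilde X=X$ be uniform on a finite abelian group, and let
$$Y=X+N,\qquad Z=Y+N',\qquad E=N+N'.\tag{3}$$
Given $(X,A)$, the noises $N$ and $N'$ are independent with laws $P_{N|A}$ and $P_{N'|A}$. For $C\ge\min_a\Gamma(a)$, let $R_k^*(C)$ and $R_k^{ad}(C)$ be the largest key rates in $\mathcal R_{gs}$ and $\mathcal R^{ad}_{gs}$ at cost $C$.

**Theorem 4** (*Adaptive Actions, Additive Noise*). *For the channel (3),*
$$R_k^*(C)=\max\,\{H(E|A)-H(N|A)\},\tag{4}$$
$$R_k^{ad}(C)=\max\,\min\{H(E)-H(N|A),\,H(N'|A)\},\tag{5}$$
*where the maxima are over $P_A$ with $\mathbb E[\Gamma(A)]\le C$. The rate (5) is achievable with $R_w=H(N|A)$ and $\Delta=\log|\mathcal X|-R_k^{ad}(C)$, evaluated at a maximizer.*

*Proof.* The decoder extracts randomness from its past noise and uses it to select actions that EVE cannot predict. See Appendices G and H. ∎

**Remark 2.** Receiver-side masking appears in [13], where the receiver has its own randomness. A minimum of the form (5) appears for wiretap channels with secure feedback [14]. Here the action encoder is deterministic and there is no feedback link.

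### A. Rate Region Comparisons and Discussions

In the model of [1], $\widetilde X-(A,X)-(Y,Z)$ holds, so all actions are of type I and $d\ge0$. After $(A,U)$ is absorbed into $V$, we have
$$\ell+d=I(X;A,V,Y)+I(X;Z|A,U)-I(X;Y|A,U),$$
which is the leakage bound of [1]. The chosen-secret storage bound there is $r_w+r_k$, which describes the same region as $r_w+R_k$. Indeed, time sharing between $V$ and a constant, with the time-sharing variable included in $U$, lowers $r_k$ to $R_k$ without increasing the other bounds.

The inner bound of [8] has three leakage constraints. Two of them equal $\ell+d$ and $\ell$, and Theorem 1 shows that the third can be dropped. One of the two assumptions for the outer bound of [8] is $I(L;Z|A,X)\ge I(L;Y|A,X)$. Imposed for each action and input distribution, it gives $I(L;G)\ge I(L;X,Y)\ge I(L;Y)$. That assumption alone thus makes every action type I.

If $Z$ is constant, every action is of type II, and absorbing $U$ into $V$ weakens no bound. With one action we obtain the inner bound of [7], which is therefore always tight. With several actions, the nonadaptive leakage bound is
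$$I(X;A)+[I(V;X|A)-I(V;Y|A)]^+.\tag{6}$$
Comparison with (2) shows that adaptation moves $I(X;A)$ inside the positive part.

## IV. Examples

### A. An Unordered Channel

We use natural logarithms in this subsection. There is one action, and $\widetilde X=(S_1,S_2)$ is uniform on $\{\pm1\}^2$. Given $\widetilde X$, the variables $X,Y,Z\in\{\pm1\}$ are independent with means
$$\mathbb E[X|\widetilde X]=\frac{S_2}{30},\qquad \mathbb E[Y|\widetilde X]=\frac{2S_1+S_2}{3},\qquad \mathbb E[Z|\widetilde X]=\frac{S_1}{5}.$$

**Proposition 1.** *The output $Y$ is more capable than $G$, i.e., $I(\widetilde X;Y)\ge I(\widetilde X;G)$ for every input distribution. Nevertheless, $\mathcal R_{gs}$ is strictly larger than the region (1).*

In particular, "less noisy" cannot be weakened to "more capable" in the definition of type II.

*Proof.* By the Pinsker and $\chi^2$ bounds, the divergence from a $\pm1$ distribution with mean $x$ to one with mean $\bar x$ lies between $(x-\bar x)^2/2$ and $(x-\bar x)^2/(1-\bar x^2)$. Call it $\phi(x)$ when $\bar x=0$. Then $\phi''(x)=1/(1-x^2)$.

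*More-capable Property:* Fix an input distribution, and let $\pi$ be the probability that two independent draws from it differ. The four conditional means of $Y$ are at least $2/3$ apart, so their variance is at least $2\pi/9$. Hence $I(\widetilde X;Y)\ge\pi/9$. Since $\operatorname{Var}(S_j)\le2\pi$,
$$I(\widetilde X;G)\le I(\widetilde X;Z)+I(\widetilde X;X)\le\frac{2\pi}{24}+\frac{2\pi}{899}\le\frac\pi9.$$

*One Letter:* For any $U$, put $m_j=\mathbb E[S_j|U]$ and $y=(2m_1+m_2)/3$. Then $m_1^2\le(9y^2+m_2^2)/2$, which gives
$$I(U;Z)\le\frac{\mathbb E[m_1^2]}{25}\le\frac9{25}\cdot\frac{\mathbb E[y^2]}2+36\cdot\frac{\mathbb E[(m_2/30)^2]}2\le I(U;Y)+36\,I(U;X).$$
Let $\kappa=I(\widetilde X;Y)-I(\widetilde X;Z)$. Applying the more-capable property conditionally on $(U,V)$ yields
$$r_k\le I(\widetilde X;Y|U)-I(\widetilde X;Z|U)=\kappa+I(U;Z)-I(U;Y)\le\kappa+36\,\ell.$$
Every tuple in (1) therefore satisfies $R_k\le\kappa+36\Delta$.

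*Two Letters:* Apply the inner bound to pairs of letters, marking the second letter by a prime. Take $V=(\widetilde X,\widetilde X')$ and $U\in\{\pm1\}$ with
$$\mathbb E[U|\widetilde X,\widetilde X']=(S_1S_1'-4S_2S_2')/5.$$
The variables $U$, $UY$, $UY'$, and $UYY'$ all have mean zero, so $U$ is independent of $(Y,Y')$. Also,
$$\mathbb E[U|G,G']=t_1ZZ'-t_2XX',\qquad t_1=\tfrac1{125},\quad t_2=\tfrac1{1125},$$
where $X,X',Z,Z'$ are independent and uniform. For the pair we obtain
$$
\begin{aligned}
r_k&=2\kappa+\phi(t_1)\ge2\kappa+t_1^2/2,\\
\ell&=\tfrac12[\phi(t_1+t_2)+\phi(t_1-t_2)]-\phi(t_1)\le t_2^2,\\
d&\le2I(\widetilde X;G)-2I(\widetilde X;Y)\le0.
\end{aligned}
$$
With enough storage, $R_k=\kappa+t_1^2/4$ and $\Delta=t_2^2/2$ are thus achievable. Since $t_1=9t_2$, we have $t_1^2/4>18t_2^2$, so $R_k>\kappa+36\Delta$. ∎

### B. Gains from Adaptation

*Key Rate for a PUF:* The channels in [1, Sec. IV] have the form (3) with binary noises. The parameters are $\Pr[N=1|A=0]=0.03$, $\Pr[N=1|A=1]=0.05$, and $\Pr[N'=1]=0.1277$, with costs $0.5$ and $0.3$. Theorem 4 gives $R_k^*(0.4)\approx0.38756$ and $R_k^{ad}(0.4)\approx0.38786$ bits. The gain is small because the two channels are similar. If action 1 instead inverts the readout of action 0, so that $\Pr[N=1|A=1]=0.97$, and cost is unconstrained, the rates are $0.4155$ and $0.5511$ bits.

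*Public Actions:* A gain is possible even if EVE sees the actions. Let $X$ be a visible uniform bit. Under action 1, $Y$ and $Z$ are independent erasures of $X$ with probability $1/2$. Under action 0, both are erased. Since $P_{Y|XA}=P_{Z|XA}$, the nonadaptive key rate is zero.

Now group the letters in pairs. The decoder measures $X_1$, and it measures $X_2$ only if $Y_1$ is erased. Apply the inner bound to the resulting channel on pairs, with $U=X_1\oplus X_2$, $V=(X_1,X_2)$, and the actions included in EVE's output. Given $U$, the decoder learns the pair with probability $3/4$, and EVE learns it with probability $5/8$. The key rate $1/16$ is therefore achievable. A related use of retransmissions appears in [15].

*Privacy:* Let $Z$ be constant and $\widetilde X=(X,S)$, where $X$ and $S$ are independent uniform bits. For a binary action, let $Y=S$ if $A=X$, and let $Y$ be a fresh uniform bit otherwise. Choosing $A=X$ and $V=S$ in (2) achieves $(R_k,R_w,\Delta)=(1,1,0)$. Without adaptation, $R_k\le I(\widetilde X;Y|A)\le\Pr[A=X]$. Hence $R_k=1$ forces $A=X$, and (6) gives $\Delta\ge1$.

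## V. Conclusion

We extended the exact regions of [1] to correlated noise on all ordered channels, and showed that the single-letter formula is not valid for all channels. Adaptive actions cannot improve the regions of [1] against a passive EVE, but they can do so otherwise. The regions for unordered channels remain open, as do the complete adaptive regions outside the cases of Theorem 3.

## Appendix: Proofs of Theorems 1–4

We use two lemmas. The first is the standard form of Slepian–Wolf coding and privacy amplification [16, Chs. 13 and 17].

**Lemma 1.** *Let $(D^t,O^t)$ be i.i.d., and let $F$ assign the values of $D^t$ independently and uniformly to $2^{tR}$ bins.*

*(a) If $R>H(D|O)$, then $D^t$ can be recovered from $(F(D^t),O^t)$ with an error probability whose mean over $F$ decays exponentially in $t$.*

*(b) If $R<H(D|O)$, the mean total variation distance between $P_{F(D^t)O^t}$ and the product of the uniform distribution with $P_{O^t}$ decays exponentially in $t$.*

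By Markov's inequality, one choice of the bins meets any fixed finite collection of these conclusions. We also use continuity of entropy: distributions at distance $\tau$ on $M$ points have entropies within $\tau\log M+H_b(\tau)$. An exponentially small distance on an exponentially large alphabet thus changes entropies by $o(1)$.

**Lemma 2.** *Fix $P_{AUV|\widetilde X}$, and put $T_1=A$, $T_2=(A,U)$, and $T_3=(A,U,V)$. There are functions $Q_1,Q_2,Q_3$ of $\widetilde X^m$, each determined by the next, such that $Q_1$ specifies an action sequence with average expected cost $\mathbb E[\Gamma(A)]+o(1)$. Under these actions, for all $j$ and $O\in\{X,Y,Z,G\}$,*
$$H(Q_j)=mI(\widetilde X;T_j)+o(m),\qquad H(O^m|Q_j)=mH(O|T_j)+o(m).$$

*Proof.* Apply the covering lemma [17, Ch. 3] successively to three superposed codebooks, and let $Q_j$ consist of the first $j$ indices. This gives deterministic quantizers for which the joint type of $(\widetilde X^m,T_3^m)$ converges in probability to $P_{\widetilde XT_3}$, and
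$$H(Q_j)\le mI(\widetilde X;T_j)+o(m).$$
The joint law at a uniformly chosen position converges to the prescribed law. This proves the cost claim, and subadditivity gives
$$H(O^m|Q_j)\le mH(O|T_j)+o(m),\qquad H(\widetilde X^m|Q_j,O^m)\le mH(\widetilde X|T_j,O)+o(m).$$
The three left sides sum to $H(\widetilde X^m,O^m)=m[H(\widetilde X)+H(O|\widetilde X,A)]+o(m)$. So do the three right sides. Each inequality is therefore tight up to $o(m)$. ∎

### Proof of Theorem 1

#### A. Proof of Achievability

We hash many copies of a fixed quantizer, following the approach of [18]. Fix a tuple satisfying (1) and a number $\eta>0$. Put $h_O=H(Q_3|Q_2,O^m)$. For $j<k$,
$$H(Q_k|Q_j,O^m)=H(Q_k)-H(Q_j)+H(O^m|Q_k)-H(O^m|Q_j).$$
Lemma 2 therefore gives, up to $o(m)$,
$$
\begin{gathered}
h_Z-h_Y=mr_k,\qquad h_Y-h_G=md,\qquad I(X^m;Q_2,Z^m)=m\ell,\\
H(Q_1)+H(Q_2|Q_1,Y^m)+h_Y=mr_w.
\end{gathered}\tag{7}
$$

*Codebook Generation and Encoding:* Quantize $t$ blocks of length $m$, so that $n=mt$. Form the following independent bin indices, with rates given per block:

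- $W_1$ from $Q_1^t$, at rate $H(Q_1)+\eta$;
- $W_2$ from $Q_2^t$, at rate $H(Q_2|Q_1,Y^m)+\eta$;
- $W_3=(W_3',W_3'')$ from $Q_3^t$, at total rate $h_Y+\eta$, of which $W_3'$ has $\min\{h_Y+\eta,[h_G-\eta]^+\}$;
- $K$ from $Q_3^t$, at rate $\min\{mR_k,[h_Z-h_Y-2\eta]^+\}$.

The helper data are $W=(W_1,W_2,W_3)$.

*Decoding:* The decoder recovers $Q_1^t$, takes the actions it specifies, and then recovers $Q_2^t$ and $Q_3^t$. By Lemma 1(a), the error probability is exponentially small. By coupling and continuity, we may analyze the i.i.d. system in which the correct actions are always taken.

*Secrecy:* If the key rate is positive, $(W_3,K)$ has rate below $h_Z$. Since $Q_2^t$ determines $(W_1,W_2)$, Lemma 1(b) gives
$$H(K|W,Z^n)\ge H(K|W_3,Q_2^t,Z^n)\ge\log|\mathcal K|-o(1).$$

*Privacy-leakage Rate:* Lemma 1(b) also gives $I(W_3';Q_2^t,G^n)=o(1)$. Hence
$$
\begin{aligned}
I(X^n;W,Z^n)&\le I(X^n;Q_2^t,Z^n)+I(W_3';Q_2^t,G^n)+H(W_3'')\\
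&\le t\big(I(X^m;Q_2,Z^m)+[h_Y-h_G]^++2\eta\big)+o(1).
\end{aligned}
$$
Choose $m$ large and then $t$ large. The key, storage, privacy, and cost constraints follow from (7) and Lemma 2.

#### B. Proof of Converse

The argument for the general outer bound uses only the following properties of a code:

- **(P1)** The action $A_i$ is a function of $(W,Y^{i-1})$. Given $(W,K,\widetilde X^n,Y^{i-1},G_{i+1}^n)$, the pair $(G_i,Y_i)$ has law $P_{GY|\widetilde XA}(\cdot|\widetilde X_i,A_i)$.
- **(P2)** $G_{i+1}^n-(W,K,\widetilde X_{i+1}^n,Y^i)-\widetilde X_i$.

Both hold for nonadaptive actions, because the output letters are independent given $(W,K,\widetilde X^n)$.

Weak secrecy and Fano's inequality give $(1-\delta)\log|\mathcal K|\le n\log|\mathcal Y|+n\delta+H_b(\delta)$. Hence $H(K|W,Y^n)\le n\epsilon$, where $\epsilon\to0$ as $\delta\to0$.

Define $\Phi(O|D)=H(O^n|D)-H(Y^n|D)$. Telescoping gives Csiszár's sum identity in the form
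$$\Phi(O|D)=\sum_{i=1}^n\big[H(O_i|D,Y^{i-1},O_{i+1}^n)-H(Y_i|D,Y^{i-1},O_{i+1}^n)\big].\tag{8}$$
The chain rule gives
$$\Phi(O|W)\le\Phi(O|W,K)-H(K|W,O^n)+n\epsilon.\tag{9}$$

Let $J$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Let $(X,\widetilde X,A,Y,Z)$ be the letters at position $J$, and put
$$U=(W,Y^{J-1},Z_{J+1}^n,J),\qquad V_0=K,\qquad V_1=(K,X_{J+1}^n).$$
Nested auxiliary variables of this kind are used for multilevel broadcast channels in [19]. The action $A$ is a function of $U$. By (P1), the joint law factors as required for both $V_0$ and $V_1$. We write $r_k(V)$, $r_w(V)$, and $d(V)$ to indicate the choice.

*Action Cost:* We have $\mathbb E[\Gamma(A)]\le C+\delta$.

*Secret-key Rate:* By (9) and (8),
$$n(R_k-2\delta)\le H(K|W,Z^n)\le\Phi(Z|W,K)-\Phi(Z|W)+n\epsilon=n\big(r_k(V_0)+\epsilon\big).\tag{10}$$

*Privacy-leakage Rate:* The same identities give
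$$
\begin{aligned}
H(X^n|W,Z^n)&=\Phi(G|W)-\Phi(Z|W)\\
&\le\Phi(G|W,K)-\Phi(Z|W)+n\epsilon\\
&=n\big[H(G|U,V_1)-H(Y|U,V_1)-H(Z|U)+H(Y|U)+\epsilon\big]\\
&=n\big[H(X|U,Z)-d(V_1)+\epsilon\big].
\end{aligned}
$$
Therefore
$$\Delta+\delta\ge\ell+d(V_1)-\epsilon.\tag{11}$$

*Storage Rate:* Put $D_i=(W,K,Y^{i-1},\widetilde X_{i+1}^n)$. The $i$th term of $\Phi(\widetilde X|W,K)$ in (8) equals
$$H(\widetilde X_i|D_i,Y_i)-H(Y_i|D_i,\widetilde X_i)\le H(\widetilde X_i|W,K,Y^i,G_{i+1}^n)-H(Y_i|\widetilde X_i,A_i),$$
where we used (P2) for the first entropy and (P1) for the second. Also, $H(Y^n|W)=\sum_iH(Y_i|W,Y^{i-1})\le nH(Y|A)$. By (9),
$$H(\widetilde X^n|W)\le n\big[H(\widetilde X|U,V_1,Y)+I(\widetilde X;Y|A)+\epsilon\big].$$
Since $r_w=H(\widetilde X)-H(\widetilde X|A,U,V,Y)-I(\widetilde X;Y|A)$, we obtain
$$n(R_w+\delta)\ge I(W;\widetilde X^n)\ge n\big(r_w(V_1)-\epsilon\big).\tag{12}$$

*Choice of $V$:* The bound (10) involves $V_0$, whereas (11) and (12) involve $V_1$. Put
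$$\theta=I(V_1;Y|U,V_0)-I(V_1;G|U,V_0).$$
Because $V_1$ contains $V_0$ and $G$ contains $Z$,
$$r_k(V_1)\ge r_k(V_0)+\theta,\qquad d(V_1)=d(V_0)-\theta,\qquad r_w(V_1)\ge r_w(V_0).$$
Choose $V=V_1$ if $\theta\ge0$, and $V=V_0$ otherwise. In either case, (10)–(12) all hold with this single $V$.

*Ordered Channels:* It remains to obtain $\Delta\ge\ell$ as well. Regard an action of both types as type I. For each value of $W$, permute the positions so that the type I actions come first. Entropies of whole sequences conditioned on $W$ are unchanged, (P1) and (P2) still hold, and $\widetilde X_J$ still has law $P_{\widetilde X}$. We may therefore assume that the preceding steps were carried out in this order.

Let $U^\circ=U$ if $A$ is of type I, and $U^\circ=(W,J)$ otherwise. Then $U^\circ$ is a function of $U$ and determines $A$. We claim that
$$H(X^n|W,Z^n)=\sum_iH(X_i|W,G^{i-1},Z_i^n)\le nH(X|U^\circ,Z).\tag{13}$$
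Condition on $W=w$. If position $i$ is of type II, its term is at most $H(X_i|Z_i,W=w)$.

If position $i$ is of type I, so is every $j<i$, and we replace one letter at a time as in [20]. Put $D=(Y^{j-1},G_{j+1}^{i-1},Z_i^n)$. Given $W=w$, we have $(D,X_i)-\widetilde X_j-(G_j,Y_j)$. The type I condition, applied for each value of $D$, gives
$$H(X_i|D,G_j,W=w)\le H(X_i|D,Y_j,W=w).$$
Using this for $j=1,\ldots,i-1$ bounds the $i$th term by $H(X_i|Y^{i-1},Z_i^n,W=w)$. This proves (13).

Now replace $(U,V)$ by $(U^\circ,(U,V))$, and put
$$\gamma=I(U;Y|U^\circ)-I(U;Z|U^\circ).$$
Type I actions contribute zero to $\gamma$, and type II actions contribute a nonnegative amount. By the chain rule, the replacement increases $r_k$ by $\gamma$, decreases $\ell+d$ by $\gamma$, and leaves $r_w$ unchanged. Thus (10)–(12) remain valid, and (13) adds $\Delta+\delta\ge\ell$.

*Cardinality Bounds:* For each action, Carathéodory's theorem reduces $U$ to $|\widetilde{\mathcal X}|+4$ values while preserving $P_{\widetilde X|A}$, $r_k$, $d$, $H(X|A,U,Z)$, and $H(\widetilde X|A,U,V,Y)$. For each $(a,u)$, it then reduces $V$ to $|\widetilde{\mathcal X}|+3$ values while preserving $P_{\widetilde X|AU}$, $r_k$, $d$, and $H(\widetilde X|A,U,V,Y)$. Compactness allows $\delta\to0$ and shows that the stated regions are closed. ∎

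### Proof of Theorem 2

#### C. Proof of Achievability

Generate $(W',K')$ as in Appendix A, and store $W=(W',K+K')$, with addition modulo $|\mathcal K|$. The actions use only $W'$. The sum $K+K'$ is independent of $(W',K',X^n,Z^n)$. Hence the privacy leakage is unchanged and $H(K|W,Z^n)=H(K'|W',Z^n)$. The storage rate increases by at most $R_k$.

#### D. Proof of Converse

Appendix B applies to any joint law of $(W,K,\widetilde X^n)$, so only the storage bound needs attention. The chain $K-(W,\widetilde X^n)-Y^n$ gives $H(K|W,\widetilde X^n)\le H(K|W,Y^n)\le n\epsilon$. Since $K$ is uniform and independent of $\widetilde X^n$,
$$\log|\mathcal W|\ge I(W;\widetilde X^n)+I(W;K|\widetilde X^n)\ge I(W;\widetilde X^n)+\log|\mathcal K|-n\epsilon.$$
Combining this with the second inequality in (12) completes the proof. ∎

### Proof of Theorem 3

#### E. Proof of Achievability

Part (a) follows from Theorems 1 and 2. For (b), apply Lemma 2 with constant $U$. Use $B+1$ stages, each consisting of $t$ blocks of length $m$. Let $\alpha_b$ and $\nu_b$ be the sequences $Q_1^t$ and $Q_3^t$ of stage $b$. Put
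$$D_b=(\nu_b,\alpha_{b+1}),\qquad\rho=H(Q_1)+H(Q_3|Q_1,Y^m)+\eta.$$

*Encoding:* Store a bin index $W_0$ of $\alpha_1$ at rate $H(Q_1)+\eta$. For $b=1,\ldots,B$, store a bin index $W_b=(W_b',W_b'')$ of $D_b$ at rate $\rho$, of which $W_b'$ has $\min\{\rho,[H(Q_3|X^m)-\eta]^+\}$. Let $K_b$ be a further bin index of $D_b$ at rate $\min\{mR_k,[H(Q_3)-\rho-\eta]^+\}$. The key is $(K_1,\ldots,K_B)$.

*Decoding:* Knowing $\alpha_b$, the decoder measures stage $b$ and recovers $D_b$ by Lemma 1(a). It thereby learns the actions for the next stage. As before, we may assume that the correct actions are taken.

*Secrecy:* The variable $F_b=(\nu_1,\ldots,\nu_{b-1},\alpha_b)$ determines all earlier helper data and keys. Given $\alpha_b$, the sequence $D_b$ is independent of $F_b$ and has entropy $H(Q_3|Q_1)+H(Q_1)=H(Q_3)$ per block. If the key rate is positive, Lemma 1(b) shows that $H(W_b,K_b|F_b)$ is within $o(1)$ of its maximum. Summing over $b$ gives $H(K|W)\ge\log|\mathcal K|-o(1)$.

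*Privacy-leakage Rate:* Given $\alpha_b$ and the source letters of stages $b$ and $b+1$, the sequence $D_b$ is independent of $(F_b,X^n)$. Its conditional entropy per block is
$$H(Q_3|Q_1,X^m)+H(Q_1|X^m)=H(Q_3|X^m).$$
Lemma 1(b) gives $I(W_b';F_b,X^n)=o(1)$. The chain rule then yields
$$I(X^n;W)\le t\big(H(Q_1)+\eta\big)+Bt\big[\rho-H(Q_3|X^m)+\eta\big]^++o(1).$$

By Lemma 2, up to $o(m)$,
$$
\begin{aligned}
\rho&=m[I(\widetilde X;A,V)-I(V;Y|A)],\\
H(Q_3)&=mI(\widetilde X;A,V),\\
H(Q_3|X^m)&=m[I(\widetilde X;A,V)-I(X;A,V)].
\end{aligned}
$$
Choosing $m$ and $B$ large, and then $t$ large, achieves (2). The one-time pad of Appendix C gives the chosen-secret region.

#### F. Proof of Converse

For a passive EVE, the joint law of an adaptive code factors as
$$P(w,k,\widetilde x^n)\prod_iP(g_i|\widetilde x_i)\prod_iP\big(y_i\mid g_i,\widetilde x_i,f_i(w,y^{i-1})\big).$$
Summing out $y_{i+1}^n$ shows that (P1) and (P2) hold, and that $K-(W,\widetilde X^n)-Y^n$. The general outer bounds of Appendices B and D therefore apply. They did not use the permutation of positions.

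In case (a), the type I condition gives $d\ge0$ for all auxiliary variables, so the outer and inner bounds coincide. In case (b),
$$r_k\le I(U,V;Y|A),\qquad \ell+d\ge I(X;A,U,V)-I(U,V;Y|A).$$
Rename $(U,V)$ as $V$, use $\Delta\ge0$, and reduce the alphabet of $V$ as in Appendix B. ∎

### Proof of Theorem 4

#### G. Proof of Achievability

Fix $P_A$. In (1), take $A$ independent of $X$, $U$ constant, and $V=X$. This gives $r_k=H(E|A)-H(N|A)$, $r_w=H(N|A)$, and $\ell+[d]^+=\log|\mathcal X|-r_k$, which achieves (4).

The objective in (5) exceeds that in (4) by $\min\{I(A;E),H(N|A,E)\}$. If this number is zero, we are done. Otherwise, fix a positive $r$ below it.

*Codebook Generation:* Since $r<I(A;E)$, there is a rate-$r$ code $\{a^m(l)\}$ for the channel $P_{E|A}$ with vanishing error probability, whose codewords share one type converging to $P_A$ [16, Ch. 10]. For a uniformly chosen codeword, Fano's inequality gives
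$$H(E^m)\ge m\big(r+H(E|A)\big)-o(m).\tag{14}$$

Since $r<H(N|A,E)$, there are maps $h_l$ into the codeword indices such that, under $a^m(l)$, the index $h_l(N^m)$ is within distance $o(1)$ of being uniform and independent of $E^m$. To obtain them, apply Lemma 1(b) separately to the positions carrying each action. The error is uniform in $l$ because the codewords are permutations of each other.

*Ideal Policy:* Use $B$ stages of length $m$. In this appendix, the subscript $b$ denotes the whole sequence of stage $b$. Set $L_1=1$, use $a^m(L_b)$ in stage $b$, and put $L_{b+1}=h_{L_b}(N_b)$. The noises and actions are then independent of the source.

For $b\ge2$, the index $L_b$ is within distance $o(1)$ of being uniform and independent of $(L_{b-1},E_1,\ldots,E_{b-1})$. The sequence $E_b$ depends on these variables only through $L_b$. By (14), continuity, and uniformity of the source,
$$H(X^{mB}|Z^{mB})=H(E^{mB})\ge m(B-1)\big(r+H(E|A)\big)-o(m).\tag{15}$$

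*Implementation:* Given $L_b=l$, the noise $N_b$ lies with probability $1-o(1)$ in a typical set $\mathcal T_l$ of size at most $2^{m(H(N|A)+\eta)}$. By random binning, there is a function $\sigma_b$ of $X_b$, of rate $H(N|A)+2\eta$, such that $X_b$ is the only member of $Y_b-\mathcal T_{L_b}$ in its bin with probability $1-o(1)$.

Given $\sigma=(\sigma_1,\ldots,\sigma_B)$, the decoder estimates $X_b$, subtracts the estimate from $Y_b$, and computes the next index. This causal policy agrees with the ideal one with probability $1-o(1)$. Hence (15) still holds, and $H(X^{mB}|\sigma,Y^{mB})=o(m)$.

*Key Extraction:* Regard $X^{mB}$ as one source letter, a value of $\sigma$ as an action, and one run of the policy as one channel use. A nonadaptive code for this channel is an adaptive code for (3). Its cost per original letter is $\mathbb E[\Gamma(A)]+o(1)$, since all codewords have the same type.

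Apply the inner bound of Theorem 1 with action $\sigma(X^{mB})$, constant $U$, and $V=X^{mB}$. We obtain
$$
\begin{aligned}
r_k&=H(X^{mB}|\sigma,Z^{mB})-H(X^{mB}|\sigma,Y^{mB})\\
&\ge m(B-1)\big(r+H(E|A)\big)-mB\big(H(N|A)+2\eta\big)-o(m).
\end{aligned}
$$
Moreover, $r_w\le mB(H(N|A)+2\eta)+o(m)$ and $\ell+[d]^+=mB\log|\mathcal X|-r_k$. Divide by $mB$ and let $m\to\infty$. Then let $B\to\infty$, $\eta\to0$, and $r$ increase to its limit.

#### H. Proof of Converse

Let $P_A$ be the average distribution of the actions. Weak secrecy and Fano's inequality give
$$n(R_k-2\delta-\epsilon)\le H(Y^n|W,Z^n)-H(Y^n|W,K,Z^n).$$
Since $(W,Y^{i-1})$ determines $A_i$ and $Y_i=Z_i-N_i'$, we have
$$H(Y^n|W,Z^n)\le\sum_iH(Y_i|A_i,Z_i)\le nH(N'|A).$$
Dropping the subtracted entropy gives the second bound in (5).

For the first bound, put $D=(W,K,X^n)$. The pair $(D,N^{i-1})$ determines $A_i$, so the chain rule gives
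$$
\begin{aligned}
H(Y^n|W,K,Z^n)&\ge H(Y^n|D,Z^n)\\
&=H(N^n,N'^n|D)-H(E^n|D)\\
&=n\big[H(N|A)+H(N'|A)\big]-H(E^n|D).
\end{aligned}
$$
For adaptive actions, $H(E^n|D)\le nH(E)$, which proves (5). For nonadaptive actions, $D$ determines $A^n$, so $H(E^n|D)\le nH(E|A)$, which proves (4). In both cases we use $\mathbb E[\Gamma(A)]\le C+\delta$ and let $\delta\to0$ by compactness. ∎
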